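# Logarithmic and power-law spreading in multiband superlattices in incommensurate dc and ac fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study coherent motion in an $N$-band superlattice driven by a time-periodic electric field whose Bloch frequency is incommensurate with the driving frequency. No assumption is made on the size of the field or of the band coupling. After a quantized drift is subtracted, the displacement is controlled by a strip width $h$, determined by the propagator, and by the Liouville exponent $\beta$ of the frequency ratio. Without drift, it is at most $[(N-1)/(h-N\beta)+o(1)]\ln t$ lattice periods for $N\beta<h$, and at most $t^{1-h/(N\beta)+o(1)}$ for $N\beta>h$. The threshold, the coefficient and the exponent are shown to be optimal for every irrational ratio. An explicit bound is obtained for the two-band tight-binding model.

## I. INTRODUCTION

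An electron confined to $N$ minibands stays localized in a static field, where its spectrum consists of $N$ Wannier–Stark (WS) ladders [1,2]. Rotvig, Jauho and Smith (RJS) [1] derived this from Floquet's theorem, and obtained fractional quasienergy ladders in time-periodic fields by the same method. Their argument requires the crystal momentum to return after finitely many periods, so the ratio $\omega_B/\omega_{ac}$ of the Bloch and driving frequencies must be rational. For an irrational ratio the ladders need not exist. Here we determine how far the electron can then travel.

Combined dc and ac fields are reviewed in Refs. [3,4]. Related results have come from three directions.

(i) Two-component electric quantum walks show hierarchical motion for Liouville fields [5] and Anderson localization for almost every field [6]. Their velocities are known exactly for rational fields [7].

(ii) The propagator is a quasiperiodic unitary cocycle. The quantized degree of such cocycles [8–10] gives the term in the displacement that is linear in time. Wang and Zhou [11] recently proved almost reducibility in any dimension when this term is absent. That property by itself gives no rate for the remainder.

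(iii) Power-logarithmic spreading bounds are known for quasiperiodic Schrödinger operators with positive Lyapunov exponent [12]. Liu and Wang [13] showed that the power of the logarithm is optimal.

The new results below are the exact worst-case coefficient of the logarithm, the threshold at which the logarithmic law fails, and the exponent beyond it. They cover any number of bands and every irrational ratio. The derivation borrows Jitomirskaya's use of Lagrange interpolation [14], exponential weights in the manner of Combes and Thomas [15], the approximation scheme of Anosov and Katok [16], and perfect transfer along a spin chain [17].

Section II defines the model, states the results and applies them to the two-band model of RJS. The upper bounds are proved in Section III, and superlattices attaining them are constructed in Section IV. Section V concludes. The drift is separated off in the Appendix.

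## II. DRIFT AND SPREADING

### A. Equations of motion

We set $\hbar$ and the lattice period equal to one. States belong to $\ell^2(\mathbb Z;\mathbb C^N)$, and $X$ is the site operator. With $\hat\psi(k)=\sum_x\psi(x)e^{-ikx}$ we have $X=i\partial_k$, and translation-invariant operators become matrix functions of $k$. The Hamiltonian is

$$H(t)=H_0(k)-F(t)\,[X+\Xi(k)].\tag{1}$$

Here $H_0$ and $\Xi$ are Hermitian, $2\pi$-periodic and real analytic. In the notation of RJS, $H_0={\rm diag}\,\epsilon_n(k)$ and $\Xi=R_{nn'}(k)$. The force $F$ is any integrable function of period $T=2\pi/\omega_{ac}$.

Put $a(t)=\int_0^tF\,dt'$. Along $k(t)=k+a(t)$ the band amplitudes obey $i\dot{\mathbf C}=[H_0(k(t))-F(t)\Xi(k(t))]\mathbf C$. Let $A(k)$ be the fundamental matrix of this equation at $t=T$. The propagator over one period is then

$$U=e^{i\alpha X}A,\qquad \alpha=a(T)=2\pi\omega_B/\omega_{ac},$$

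and $U^n=e^{in\alpha X}A_n$ with $A_n(k)=A(k+(n-1)\alpha)\cdots A(k)$. The displacement after $n$ periods is

$$\delta X_n=U^{-n}XU^n-X=iA_n^{-1}\partial_kA_n .$$

We shall bound it through the weighted norm

$$\|U^n\|_\varepsilon=\|e^{\varepsilon X}U^ne^{-\varepsilon X}\|=\max_{k\in\mathbb R}\|A_n(k+i\varepsilon)\|.$$

By the three-lines theorem $\ln\|U^n\|_\varepsilon$ is convex in $\varepsilon$, and it vanishes at $\varepsilon=0$. Since $A_n(k+i\varepsilon)=A_n(k)[1+\varepsilon\,\delta X_n(k)+O(\varepsilon^2)]$, its one-sided derivatives at zero are the ends of the spectrum of $\delta X_n$. Hence, for $\gamma>0$,

$$\|\delta X_n\|\le\gamma^{-1}\ln\max_\pm\|U^n\|_{\pm\gamma}.\tag{2}$$

We assume that $\alpha/2\pi$ is irrational, with continued-fraction convergents $p_m/q_m$, and define

$$\beta=\limsup_m\frac{\ln q_{m+1}}{q_m}=\limsup_{l\to\infty}\frac{-\ln|e^{il\alpha}-1|}{l}.$$

All Diophantine ratios have $\beta=0$. We shall use the standard estimate

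$$|e^{il\alpha}-1|\ge2/q_m\qquad(0<|l|<q_m).\tag{3}$$

### B. Long-time behavior

Let $\lambda_1(\varepsilon)\ge\dots\ge\lambda_N(\varepsilon)$ be the Lyapunov exponents of the products $A_n(k+i\varepsilon)$. They vanish at $\varepsilon=0$. We call a finite $h>0$ *admissible* if $A$ is holomorphic for $|{\rm Im}\,k|<h$ and all $\lambda_j$ are linear on $[0,h)$. By Theorems 1.3 and 1.4 of Avila, Jitomirskaya and Sadel [9], every sufficiently small $h$ is admissible, and the slopes are rational with denominators at most $N$.

Let $v_1>v_2>\cdots$ be the distinct slopes, with multiplicities $r_i$ and denominators $b_i$. Put $r=\max r_i$ and $\nu=\max b_ir_i$. When all slopes vanish, $r=\nu=N$.

**Theorem.** *Let $h$ be admissible, and let $X(t)$ be the Heisenberg position operator. There is a Hermitian translation-invariant operator $V$, with eigenvalues $v_i$, such that $\Delta(t)=\|X(t)-X-tV/T\|$ is $o(t)$. Moreover,*

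$$\limsup_{t\to\infty}\frac{\Delta(t)}{\ln t}\le\frac{r-1}{h-\nu\beta}\qquad\text{if }\nu\beta<h,\tag{4}$$

$$\limsup_{t\to\infty}\frac{\ln\Delta(t)}{\ln t}\le1-\frac{h}{\nu\beta}\qquad\text{if }\nu\beta\ge h.\tag{5}$$

*For every $N$, every irrational $\alpha/2\pi$ and every $h\ne N\beta$, there is a Hamiltonian (1) with $h$ admissible and $V=0$ for which the applicable bound is an equality.*

The quantization of the drift is essentially known [8–10]. The content of the theorem lies in (4), (5) and their optimality. These are operator-norm bounds, so they hold for every initial state. For $\beta=0$, in particular, the time-averaged velocity approaches its limit with an error $O(\ln t/t)$.

The displacement within one period is bounded, so it suffices to take $t=nT$. The Appendix reduces the upper bounds to the case $V=0$.

### C. Tight-binding model

In the two-band model of RJS, $\Xi$ is constant and

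$$H_0={\rm diag}\big(\Delta_0^a-\tfrac12\Delta_1^a\cos k,\ \Delta_0^b+\tfrac12\Delta_1^b\cos k\big).$$

The trace contributes a scalar factor with zero Lyapunov exponent. At $k+i\varepsilon$, the anti-Hermitian part of the traceless remainder has norm $\frac14(\Delta_1^a+\Delta_1^b)|\sin k|\sinh\varepsilon$. Integrating over time and averaging over $k$ gives

$$0\le\lambda_1=-\lambda_2\le g\sinh\varepsilon,\qquad g=(\Delta_1^a+\Delta_1^b)/\hbar\omega_{ac}.$$

For $SL(2,\mathbb C)$ the slopes of the convex function $\lambda_1$ are integers [9]. If $g<1$, the initial slope is therefore zero and $V=0$. If $\lambda_1$ leaves zero at $\varepsilon_0$, then $\varepsilon-\varepsilon_0\le\lambda_1\le g\sinh\varepsilon$. Maximizing $\varepsilon-g\sinh\varepsilon$ shows that

$$h_g={\rm arcosh}(1/g)-\sqrt{1-g^2}$$

is admissible. Restoring the lattice period $d$, we obtain for $2\beta<h_g$

$$\limsup_{t\to\infty}\frac{\|X(t)-X\|}{\ln t}\le\frac{d}{h_g-2\beta}.$$

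This bound is independent of the band gap, the interband coupling, and the amplitude and waveform of the ac field.

## III. UPPER BOUNDS

In this section $A$ is any $2\pi$-periodic matrix function that is unitary for real $k$, and is holomorphic with vanishing Lyapunov exponents for $|{\rm Im}\,k|<h$. We first show that resonant sites are sparse. We then estimate the tunneling between them, and finally pass to arbitrarily long times.

We write $U(x,y)$ for the $N\times N$ matrix elements, $\chi_J$ for the projection on a set $J$ of sites, and $G(z)=(z-U)^{-1}$. The truncation $U_J=\chi_JU\chi_J$ is a contraction on the states in $J$. The letter $C$ denotes constants independent of $n,x,z$ and $m$.

Two properties of $U$ are used. The first is the covariance

$$U(x+a,y+a)=e^{ia\alpha}U(x,y).\tag{6}$$

The second follows from Furman's theorem [18], by which the top Lyapunov exponent bounds the growth rate uniformly in $k$. For each $\varepsilon<h$ we thus have $\|U^n\|_{\pm\varepsilon}\le e^{o(n)}$, and so

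$$\max_{0\le n\le D}\|U^n(x,y)\|\le e^{o(D)}e^{-\varepsilon|x-y|}.\tag{7}$$

Together with (2), this already gives $\|\delta X_n\|=o(n)$.

### A. Resonant sites

Fix $0<\varepsilon<h$ and $0<\theta<1/(2N)$. Let $q=q_m$ be large, $\ell=\lfloor\theta q\rfloor$ and $L=2N\ell$. For $1<|z|\le1+1/q$ we shall define *resonant* sites with two properties.

**(a)** Any set of resonant sites of diameter less than $q-L$ is covered by $N$ intervals of length $L$.

**(b)** Let $u=G(z)f$, where $f$ is a unit vector supported on site $0$. If $y$ is not resonant, then

$$|u(y)|\le e^{h\ell-\varepsilon|y|}+\tfrac12\max_{y'}e^{-\varepsilon|y-y'|}|u(y')|.\tag{8}$$

Take $J=[-\ell,L+\ell]$. Let $p$ be the characteristic polynomial of $U_J$, normalized to have maximum modulus one on the unit circle. Its coefficients are at most one in modulus, and its degree is

$$D=N(L+1)+L<(N+1)(L+1).\tag{9}$$

Choose $\sigma>0$ with $\varepsilon'=\varepsilon+2\sigma<h$. For $y\in[0,L]$,

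$$\chi_yU^n-\chi_yU_J^n=\sum_{j=1}^n\chi_yU^j(1-\chi_J)(U\chi_J)^{n-j}.$$

By (7), this has norm at most $e^{o(q)-\varepsilon'\ell}$ for $n\le D$. The Cayley–Hamilton theorem gives $p(U_J)=0$, so the same bound holds for $\chi_yp(U)$. Combining it with (7), we find $\|p(U)(y,y')\|\le e^{o(q)-\varepsilon'\max(\ell,|y-y'|)}$.

Put $p_a(w)=p(e^{-ia\alpha}w)$. Covariance then gives

$$\sum_{y'}e^{\varepsilon|y-y'|}\|p_a(U)(y,y')\|\le e^{o(q)-2\sigma\ell},\qquad y-L\le a\le y.\tag{10}$$

We call $y$ resonant if $|p_a(z)|<e^{-\sigma\ell}$ for all $a\in[y-L,y]$.

To prove (b), choose $a\in[y-L,y]$ with $|p_a(z)|\ge e^{-\sigma\ell}$ and write

$$p_a(z)u=\varphi(U)f+p_a(U)u,\qquad\varphi(w)=\frac{p_a(z)-p_a(w)}{z-w}.$$

The coefficients of the polynomial $\varphi$ are at most $CD$. Applying (7) to the first term and (10) to the second gives (8) for large $q$.

If (a) fails, there are resonant sites $y_0<\dots<y_N$ with gaps larger than $L$ and $y_N-y_0<q-L$. The intervals $[y_i-L,y_i]$ supply $(N+1)(L+1)$ nodes $\zeta_a=e^{-ia\alpha}$, at all of which $|p(z\zeta_a)|<e^{-\sigma\ell}$.

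We claim that the Lagrange polynomials of these nodes are bounded by $e^{o(q)}$ on the unit circle. Fix $\rho>0$. Each run of $L+1$ nodes is equidistributed as $q\to\infty$. Therefore $\sum_a\ln\max(|w-\zeta_a|,\rho)$ is independent of $w$ on the circle, up to $o(q)$. This sum bounds the logarithm of each Lagrange numerator from above, up to a constant.

In the denominators, (3) shows that the $j$th nearest node on either side is at distance at least $j/q$. Removing the cutoff $\rho$ thus costs at most $2\sum_j\ln^+(\rho q/j)\le2\rho q$. Since $\rho$ is arbitrary, the claim follows.

By (9), interpolation reproduces $p(zw)$. The maximum principle now gives $1\le\max_{|w|=1}|p(zw)|\le e^{o(q)-\sigma\ell}$, which is false for large $q$. This proves (a).

### B. Tunneling between resonances

Let $\gamma,\tau>0$ satisfy $\gamma+N\tau<h$. We show that, uniformly in $x$ and $z$,

$$\|G(x,0;z)\|\le\kappa^{-N}e^{o(q)}e^{-\gamma|x|}\qquad\text{for}\quad\tfrac12e^{-\tau q}\le\kappa=|z|-1\le1/q.\tag{11}$$

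The mechanism is that each of the $N$ resonant intervals in a length $q$ contributes only one factor $1/\kappa$.

Choose $\varepsilon$ between $\gamma+N\tau$ and $h$. For $u=G(z)f$ as in (b), define the envelope

$$\Phi(c)=\max_y\big[\ln|u(y)|-\varepsilon|y-c|\big],\qquad c\in\mathbb R.$$

Call $y$ a *peak* if $\Phi(y)=\ln|u(y)|$. The function $\Phi$ is $\varepsilon$-Lipschitz, and every maximizing site in its definition is a peak. By (8), a nonresonant peak obeys

$$\Phi(y)\le h\ell+\ln2-\varepsilon|y|.\tag{12}$$

Conservation of probability gives two further inequalities. Taking norms in $Uu=zu-f$ yields

$$\kappa\|u\|^2\le2|u(0)|\le2e^{\Phi(0)}.$$

Next, for $c\ge0$ let $\chi$ project on the sites $y>c$. Then $\chi Uu=z\chi u$, so

$$\kappa\|\chi u\|^2\le\langle u,U^*[\chi,U]u\rangle\le Ce^{2\Phi(c)}.$$

The last step holds because $[\chi,U]$ connects only sites on opposite sides of $c$. The elements of $U^*[\chi,U]$ are therefore at most $Ce^{-\varepsilon'(|y-c|+|y'-c|)}$ for some $\varepsilon'>\varepsilon$. With $\Lambda=\ln(C/\kappa)$ we have obtained

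$$2\ln|u(y)|\le\Lambda+\Phi(0)\qquad\text{for all }y,\tag{13}$$

$$2\ln|u(y)|\le\Lambda+2\Phi(c)\qquad\text{for }0\le c<y.\tag{14}$$

Let $y_*$ be the largest maximizing site for $c=0$. Any peak between $0$ and $y_*$ is also maximizing for $c=0$. For all these sites $\Phi(0)=\Phi(y)-\varepsilon|y|$, and (13) gives

$$\Phi(y)\le\Lambda-\varepsilon|y|.\tag{15}$$

Now let $y<y'$ be consecutive peaks with $y\ge y_*$. On $[y,y']$ the envelope is the larger of the two lines descending from them. These lines cross at a point $c$ where

$$2\Phi(c)=\Phi(y)+\Phi(y')-\varepsilon(y'-y).$$

We have $c\ge0$. Indeed, $y<0$ forces $y=y_*$ and $y'>0$, and the line from $y$ is then the higher one at the origin. Using (14) and the Lipschitz bound, we find

$$\Phi(y')\le\Phi(y)-\varepsilon(y'-y)+\min\{\Lambda,\,2\varepsilon(y'-y)\}.\tag{16}$$

The case $c=y'$, not covered by (14), is immediate.

Consider a peak $x\ge0$ with $x>y_*$. Let $y_0$ be the last nonresonant peak in $[y_*,x]$, or $y_0=y_*$ if there is none. By (a), the resonant peaks in $[y_0,x]$ fall into at most $N[1+(x-y_0)/(q-L)]$ consecutive groups, each of diameter at most $L$.

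We sum (16) from $y_0$ to $x$. Entering a group costs at most $\Lambda$, and crossing it costs at most $2\varepsilon L$. The starting value is given by (12) or (15). If $y_0$ is resonant, the $\Lambda$ in (15) is the entry cost of its group. Hence

$$\Phi(x)\le h\ell+\ln2-\varepsilon(|y_0|+x-y_0)+N(\Lambda+2\varepsilon L)\Big[1+\frac{x-y_0}{q-L}\Big].$$

Since $\Lambda\le\tau q+C$, small $\theta$ and large $q$ ensure $N(\Lambda+2\varepsilon L)/(q-L)\le\varepsilon-\gamma$. Thus

$$\Phi(x)\le N\Lambda+C\theta q-\gamma|x|,$$

with $C$ independent of $\theta$.

Peaks in $[0,y_*]$ satisfy this bound by (15), and negative peaks satisfy it by the mirror argument. It extends to all sites because $\varepsilon>\gamma$. As $\theta$ is arbitrarily small, (11) follows.

### C. Long times

Equation (11) controls times up to about $e^{\tau q}$. To go further we use the fact that at most $N$ ladders can be degenerate.

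Keep $\gamma,\tau$ as above, and choose $s\in[0,1)$ with $(1-s)\beta<\tau$. For $n\ge1$ put $R=|x|+\lceil(2/\gamma)\ln n\rceil$. We prove that, as $R\to\infty$,

$$\|U^n(x,0)\|\le n^{N-1}e^{-\gamma|x|}E,\qquad E=\exp[o(R)+Cn^s\ln R].\tag{17}$$

Below, $E$ stands for any factor of this form. The starting point is

$$U^n(x,0)=\frac1{2\pi i}\oint z^nG(x,0;z)\,dz.\tag{18}$$

Now let $L=4NR$, and choose $m$ such that $q=q_m\le L<q_{m+1}=Q$. Put $\kappa_0=e^{-\tau q}$. For large $R$ we have $\kappa_0Q^{1-s}\le1$.

Suppose first that $s>0$ and $n\le Q$. Then $n\kappa_0\le n^s$. Integrating (11) over the circle $|z|=1+\max(\kappa_0,1/(nq))$ gives the bound $(nq)^Ne^{o(q)+Cn^s-\gamma|x|}$, which is of the form (17).

In all other cases $\kappa_0Q\le n^s$, and we integrate over $|z|=1+1/(nq)$.

*Choice of a box.* Let $J=[-R,R+L]$. The translates $J-a$, $0\le a\le L$, all contain $[-R,R]$. By (6), the eigenvalues of $U_{J-a}$ are $e^{-ia\alpha}\mu_i$, where the $\mu_i$ are those of $U_J$. Their number is

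$$D=N(L+1)+L/2<(N+\tfrac12)(L+1).$$

Let $Z$ be the union of these $L+1$ spectra. Put $d(z)={\rm dist}(z,Z)\le3$ and $d_{ia}=|z-e^{-ia\alpha}\mu_i|$.

By (3), the points $e^{ia\alpha}z$ are at least $2/Q$ apart. For each $i$, at most one $a$ therefore has $d_{ia}<1/Q$, and the sum of $1/d_{ia}$ over the other $a$ is at most $CQ\ln L$. It follows that at least $(L+1)/(2N+2)$ values of $a$ have no more than $N$ eigenvalues with $d_{ia}<1/Q$. Averaging over these values, we find one for which also

$$\sum_{i:\,d_{ia}\ge1/Q}\frac1{d_{ia}}\le CQ\ln L.\tag{19}$$

Call the corresponding box $I$.

*The Green function near the spectrum.* We claim that

$$\|G(x,0;z)\|\le d(z)^{-N}e^{-\gamma|x|}E.\tag{20}$$

Put $\kappa=\max\{\kappa_0,\,d(z)/(3D)\}\le1/q$. If $|z|-1\ge\kappa/2$, the claim follows from (11). Otherwise $1/\kappa\le nq$. Set $\rho=1+\kappa$, and form the Blaschke product over the eigenvalues $\mu$ of $U_I$,

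$$\mathcal B(w)=\prod_\mu\frac{\rho(w-\mu)}{\rho^2-\bar\mu w}.$$

It has modulus one on $|w|=\rho$, and $\mathcal B(U_I)=0$. At $w=z$, the inverse squared modulus of one factor is

$$1+\frac{(\rho^2-|\mu|^2)(\rho^2-|z|^2)}{\rho^2|z-\mu|^2}\le\Big(1+\frac{2\kappa}{|z-\mu|}\Big)^2,$$

because $\rho-|z|\le\kappa$ and $\rho-|\mu|\le\kappa+|z-\mu|$.

If $\kappa=d(z)/(3D)$, this gives $|\mathcal B(z)|^{-1}\le e$. If $\kappa=\kappa_0$, each of the at most $N$ nearby eigenvalues contributes at most $(3D+2)\kappa/d(z)$, a number larger than one. By (19), the others contribute at most $\exp(Cn^s\ln R)$ in total. In both cases

$$\kappa^{-N}|\mathcal B(z)|^{-1}\le d(z)^{-N}E.\tag{21}$$

Now write

$$\mathcal B(z)G(z)=\varphi(U)+G(z)\mathcal B(U),\qquad\varphi(w)=\frac{\mathcal B(z)-\mathcal B(w)}{z-w}.\tag{22}$$

On $|w|=\rho$ we have $\oint|\varphi|\,|dw|\le C\ln(1/\kappa)\le Cq$. Cauchy's formula and (11) therefore give

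$$\|\varphi(U)(x,0)\|\le\kappa^{-N}e^{o(R)-\gamma|x|}.$$

For the second term in (22), let $G_I(w)=(w-U_I)^{-1}$. We use

$$\mathcal B(U)\chi_0=\frac1{2\pi i}\oint_{|w|=\rho}\mathcal B(w)[G(w)-G_I(w)]\chi_0\,dw,$$

$$(G-G_I)\chi_0=(1+G_I\chi_IU)(1-\chi_I)G\chi_0.$$

Since $\|G_I\|\le1/\kappa\le nq$ and $I\supset[-R,R]$, Eq. (11) gives $\|\mathcal B(U)\chi_0\|\le n\kappa^{-N}e^{o(R)-\gamma R}$. Furthermore, $\|G(z)\|\le nq$ and $n^2e^{-\gamma R}\le e^{-\gamma|x|}$. The second term thus obeys the same bound as the first, and (21) yields (20).

*The time integral.* The set $Z$ lies in the closed unit disk and has at most $CR^2$ points. Hence

$$\oint d(z)^{-N}|dz|\le CR^2(nq)^{N-1}\ln(2nq).$$

Inserting (20) into (18) proves (17).

*The displacement.* By (6), $\|U^n\|_{\pm\gamma'}\le\sum_xe^{\gamma'|x|}\|U^n(x,0)\|$.

If $N\beta<h$, we may take $s=0$ with any $\tau\in(\beta,h/N)$. For every small $\eta>0$, Eq. (17) then gives

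$$\|U^n\|_{\pm(\gamma-2\eta)}\le C_\eta\,n^{N-1+2\eta/\gamma}.$$

We insert this in (2) and let $\eta\to0$, $\gamma\to h-N\tau$ and $\tau\to\beta$. The result is (4).

If $h\le N\beta<\infty$, any $s\in(1-h/(N\beta),1)$ is allowed for suitable $\tau$ and $\gamma$. Summing (17) gives $\ln\|U^n\|_{\pm\gamma/2}\le Cn^s\ln n$ for $n\ge2$, and (5) follows from (2). For $\beta=\infty$, (5) is trivial.

## IV. SUPERLATTICES THAT ATTAIN THE BOUNDS

We now perturb a system with exact WS ladders so that the ladders become resonant at a large distance. Repeating this step gives the required examples.

Let $|\cdot|_h$ be the supremum norm on $|{\rm Im}\,k|\le h$. We call $A$ *reducible* if $U=Be^{i\alpha X}C_0B^{-1}$, where $C_0$ is a constant diagonal unitary matrix and $B(k)$ is entire, periodic and unitary for real $k$. Conjugation by $B$ changes $\|\delta X_n\|$ by a bounded amount, and changes $|\cdot|_h$-distances by a bounded factor. It is therefore enough to perturb $A=C_0$.

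### A. Resonant chains

Let $p/q$ run through convergents that realize $\beta$. Put $\delta=\alpha-2\pi p/q$ and $f=q\delta/N$, so that $f\to0$ and $-q^{-1}\ln|f|\to\beta$.

Label the bands by $j=0,\dots,N-1$. Choose integers $x_j=jq/N+o(q)$ such that $e^{-2\pi ipx_j/q}$ tends to the $j$th entry of $C_0$. This is possible because any $\lfloor\sqrt q\rfloor$ consecutive multiples of $\alpha$ become dense modulo $2\pi$, while $q\delta\to0$. Put $x_N=x_0+q$.

Let $S$ be the unitary operator that moves the state in band $j$ at site $x$ to band $j+1$ (mod $N$) at site $x+x_{j+1}-x_j$. With $X_0={\rm diag}(x_j)$ and $\hat\jmath={\rm diag}(j)$, define

$$Y=(N/q)(X-X_0)+\hat\jmath .$$

Then $[Y,S]=S$ and $\|X-qY/N\|=o(q)$. For bounded real diagonal matrices $\mathcal E$ and $\mathcal G$ in band space, set

$$K=Y+\mathcal E+\sigma(S\mathcal G+\mathcal GS^{-1}),\qquad U_1=e^{2\pi i(p/q)(X-X_0)}e^{ifK}.\tag{23}$$

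The two factors of $U_1$ commute, since $S$ changes $X-X_0$ by $0$ or $q$. We fix $\eta>0$ and take

$$|f|\sigma=e^{-(h+\eta)q/N}.$$

Since $|S^{\pm1}|_h\le e^{hq/N+o(q)}$, we have $fK=\delta X+w(k)$ with $|w|_h\to0$. The interaction picture then gives $U_1=e^{i\alpha X}A^{(1)}$ with $|A^{(1)}-C_0|_h\to0$.

The function $A^{(1)}$ is again reducible. To see this, shift each band by $x_j$, which turns $X-X_0$ into $X$ and makes $w$ periodic with period $2\pi/q$. The operator $fK$ is now a static WS Hamiltonian. Floquet's theorem, applied as in RJS, conjugates it to $\delta X$ plus a constant diagonal matrix. The conjugating matrix is entire, unitary for real $k$, and $2\pi/q$-periodic. It therefore commutes with the first factor in (23).

*The case $N\beta>h$.* Take $h+\eta<N\beta$, $\mathcal E=0$ and $\mathcal G=1$. Then $[K,S]=S$, and the Heisenberg equation gives

$$U_1^{-n}YU_1^n-Y=\sigma\big[(1-e^{-inf})S+(1-e^{inf})S^{-1}\big].$$

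This operator has norm $4\sigma|\sin(nf/2)|$. At $n=\lceil1/|f|\rceil$ we obtain

$$\|\delta X_n\|\ge\sigma=n^{1-(h+\eta)/(N\beta)+o(1)}.\tag{24}$$

*The case $N\beta<h$.* For $N=1$ the bound (4) is zero and there is nothing to prove, so let $N\ge2$. Now $\sigma\to0$. Fix an integer $M\equiv1$ (mod $N$), and take $\mathcal E=-M\hat\jmath+{\rm diag}(e_j)$ and $\mathcal G={\rm diag}(g_j)$.

Consider the orbit under $S$ of the state in band $0$ at site $x_0$. It is an invariant chain $|y\rangle$, $y\in\mathbb Z$, on which $Y=y$ and the first factor in (23) equals one. At $\sigma=e_j=0$ the eigenvalues of $K$ on this chain are the integers

$$K_0(y)=y-M\,(y\bmod N).$$

They vanish exactly at the $N$ sites $y=jM$, $0\le j<N$.

Let $P_0$ project on these sites, and let $\Pi$ be the perturbed spectral projection [19]. In the orthonormal basis

$$\Pi(P_0\Pi P_0)^{-1/2}|jM\rangle=|jM\rangle+O(\sigma),$$

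the restriction of $K$ is a real symmetric matrix $K_{\rm eff}$. It is analytic in $(\sigma,e)$ and equals ${\rm diag}(e_j)$ at $\sigma=0$. The implicit function theorem gives $e_j=O(\sigma)$ for which its diagonal vanishes.

Each power of $\sigma$ in the resolvent expansion is one hop, so $(K_{\rm eff})_{ij}=O(\sigma^{M|i-j|})$. Between neighboring resonances only the direct path contributes at leading order:

$$(K_{\rm eff})_{j,j+1}=c_jg_j(g_0\cdots g_{N-1})^{(M-1)/N}\sigma^M[1+O(\sigma)],$$

where $c_j=\prod_{jM<y<(j+1)M}[-K_0(y)]^{-1}\ne0$.

Choose $g_j=\sqrt{(j+1)(N-1-j)}/(2c_j)$ for $j\le N-2$, and fix $g_{N-1}$ by $\prod g_j=1$. Then $K_{\rm eff}=\sigma^M[J_x+O(\sigma)]$, where $J_x$ is the spin matrix for spin $(N-1)/2$.

A rotation by $\pi$ about the $x$ axis carries the first state into the last [17]. At $n=\lceil\pi/(|f|\sigma^M)\rceil$ the electron therefore goes from $y=0$ to $y=(N-1)M$ with an amplitude of modulus $1-o(1)$. The distance covered is $(N-1)Mq/N+o(q)$. Since $U_1^n\,\delta X_n=[X,U_1^n]$, the product of distance and amplitude bounds $\|\delta X_n\|$ from below. Thus

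$$\frac{\|\delta X_n\|}{\ln n}\ge\frac{(N-1)M}{N\beta+M(h+\eta-N\beta)}-o(1).\tag{25}$$

As $\eta\to0$ and $M\to\infty$, Eqs. (24) and (25) approach the bounds (5) and (4).

### B. The limiting superlattice

We start from $A=1$ and repeat the construction. At step $i$ we choose $\eta$ small, $M$ large, and then $q$ large. This gives a reducible $A^{(i)}$, as close to $A^{(i-1)}$ as we wish, and a time $n_i>i$ at which the relevant ratio exceeds its bound minus $1/i$. Reducibility also gives a time $n_i'$ with $|A^{(i)}_{n_i'}|_h<e^{n_i'/i}$.

These two strict inequalities involve finite times. We make all later perturbations summable and small enough to preserve them.

The limit $A$ has $\lambda_1(\varepsilon)\le0$ for $|\varepsilon|<h$, by subadditivity. Unitarity on the real axis gives $\lambda_N(\varepsilon)=-\lambda_1(-\varepsilon)$, so all exponents vanish. Hence $h$ is admissible, $V=0$, and equality holds in (4) or (5). Moreover, $|A-1|_h$ can be made arbitrarily small.

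It remains to realize $A$ by a Hamiltonian (1). Take $\Xi=0$ and a pulsed force with integral $\alpha$ that vanishes on $[0,T_0]$, where $T_0>T/2$. Consider the real Banach space of periodic matrix functions that are holomorphic in the strip, continuous on its closure, and Hermitian for real $k$. The map $H_0\mapsto i\ln A$ is analytic near zero in this space, with derivative

$$H_0\mapsto T_0H_0+\int_{T_0}^TH_0(k+a(t))\,dt .$$

The integral has operator norm at most $T-T_0<T_0$, so the derivative is invertible. By the inverse function theorem, every unitary $A$ sufficiently close to $1$ arises from some $H_0$. This completes the proof of the theorem.

## V. CONCLUSION

The ladder theory of RJS covers static and commensurate fields. For all remaining periodic fields we have obtained the following results.

(i) For $\beta=0$, the displacement in any analytic $N$-band superlattice is a quantized drift plus a remainder $O(\ln t)$. Without drift, the optimal coefficient is $(N-1)/h$. It is reached by tunneling through all $N$ ladders in succession.

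(ii) Without drift, the logarithmic law persists for $\beta<h/N$, with optimal coefficient $(N-1)/(h-N\beta)$. Above this threshold the optimal bound is a power law with exponent $1-h/(N\beta)$.

(iii) For the two-band tight-binding model, the bound is explicit whenever the photon energy exceeds the sum of the bandwidths.

Optimality has been shown within the class (1), using pulsed fields and exponentially decaying hopping. We have not shown that a sinusoidally driven nearest-neighbor model attains the bounds, nor that the constants are optimal when $V\ne0$. At $N\beta=h$ we have only the bound $t^{o(1)}$.

## APPENDIX: SEPARATION OF THE DRIFT

We show that the states with different drift velocities decouple analytically. Let $s=r_1+\dots+r_i<N$ and $\bar v=r_1v_1+\dots+r_iv_i$. For $0<\varepsilon<h$ we have $\lambda_s>\lambda_{s+1}$, and $\lambda_1+\dots+\lambda_s=\bar v\varepsilon$ is affine.

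Under these conditions, Theorem 1.2 of Ref. [9] gives an invariant splitting into a fast subspace of dimension $s$ and a slow one, with uniformly separated growth rates. The splitting is holomorphic for $0<{\rm Im}\,k<h$ (Sec. 3 of Ref. [9]). Let $P(k)$ project on the fast subspace along the slow one.

On the line ${\rm Im}\,k=\varepsilon$, the exterior power satisfies

$$\|{\wedge^s}A_n(k)\|=[1+o(1)]\,\|{\wedge^s}P(k)\|\exp\sum_{j<n}\phi(k+j\alpha)$$

uniformly in $k$. Here $\phi$ is the logarithm of the volume expansion in the fast subspace. It is smooth and has mean $\bar v\varepsilon$.

For smooth $\phi$, the sum over $q_m$ terms minus $q_m\bar v\varepsilon$ tends to zero uniformly [20]. This follows by applying the Denjoy–Koksma inequality to $\phi$ minus an approximating trigonometric polynomial. Therefore

$$\ln\max_{k\in\mathbb R}\|{\wedge^s}P(k+i\varepsilon)\|=\lim_m\Big[\ln\max_{k\in\mathbb R}\|{\wedge^s}A_{q_m}(k+i\varepsilon)\|-q_m\bar v\varepsilon\Big].$$

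Each term on the right is convex on $[0,h)$ and vanishes at zero. The left side is consequently $O(\varepsilon)$ as $\varepsilon\to0$.

The nonzero singular values of a projection are at least one, so $1\le\|P\|\le\|{\wedge^s}P\|\to1$. It follows that $\|P-P^*\|^2=\|P\|^2-1\to0$ uniformly. Schwarz reflection, applied to $\langle e,Pe\rangle$ for each vector $e$, continues $P$ to the whole strip. The continuation is Hermitian for real $k$.

Differences of these nested projections give holomorphic projections $\Pi_i$ of rank $r_i$. They are mutually orthogonal for real $k$, and satisfy $A(k)\Pi_i(k)=\Pi_i(k+\alpha)A(k)$. We define

$$V=\sum_iv_i\Pi_i.$$

The solution of $\partial_kB=\sum_i(\partial_k\Pi_i)\Pi_iB$ with $B(0)=1$ is unitary for real $k$ and obeys $\Pi_i(k)B(k)=B(k)\Pi_i(0)$ [19]. We make it periodic by multiplying on the right by $e^{-ik\Theta}$, where $\Theta$ is Hermitian, commutes with the $\Pi_i(0)$, and satisfies $e^{2\pi i\Theta}=B(2\pi)$.

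The matrix $B(k+\alpha)^{-1}A(k)B(k)$ is then block diagonal. Its $i$th block $\tilde A_i$ has all Lyapunov exponents equal to $v_i\varepsilon$ for $0<\varepsilon<h$. The same holds for negative $\varepsilon$, since $\tilde A_i(\bar k)^*=\tilde A_i(k)^{-1}$.

The function

$$\hat A_i(k')=e^{iv_ib_ik'}\tilde A_i(b_ik')$$

is $2\pi$-periodic. Over the rotation $\alpha/b_i$ its exponents vanish in the strip of half-width $h/b_i$. The Liouville exponent of $\alpha/b_i$ is at most $\beta$, because $|e^{il\alpha}-1|\le b_i|e^{il\alpha/b_i}-1|$. Section III therefore applies to $\hat A_i$, with $r_i$ bands.

Let $\delta\hat X_n^{(i)}$ be the displacement generated by $\hat A_i$. Differentiating the $n$-fold products gives

$$\|\delta X_n-nV\|\le\max_ib_i^{-1}\|\delta\hat X^{(i)}_n\|+C.$$

The $i$th term is $o(n)$. If $b_ir_i\beta<h$, it is at most $[(r_i-1)/(h-b_ir_i\beta)+o(1)]\ln n$. Otherwise it is at most $n^{1-h/(b_ir_i\beta)+o(1)}$. Taking the maximum over $i$ gives (4) and (5) in general.
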